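# Unlimited cascade by exact resonances of gravity water waves in a periodic box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the generation of new Fourier modes by exact four-wave resonances of deep-water gravity waves in a square periodic box. It has been an open question whether this process, started from finitely many modes, always stops. We prove that it does not. There is a finite set of modes that generates its own copy with all wave vectors multiplied by 3, and therefore reaches arbitrarily short waves. The cascade uses scaled and rotated copies of ten scale-resonances and of finitely many angle-resonances, all with non-zero interaction coefficient. Six of the ten belong to a new two-parameter series of non-tridents. We also show that the generated set is sparse, and that in truncated resonant systems the whole cascade is excited by forcing the initial modes alone.

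## I. Introduction

Wave turbulence theory describes the transfer of energy to short waves in an unbounded basin, where resonances form a continuum. In a periodic box the wave vectors are discrete, and waves of sufficiently small amplitude exchange energy only through exact resonances. These may be too rare to support a cascade, in which case the turbulence is called *frozen*. For the cubic Schrödinger equation on a square torus, exact resonances are abundant and do generate arbitrarily high modes [1]. For gravity waves the irrational dispersion law makes the problem much more rigid.

Kartashova [2] divided the resonances of gravity waves into *angle-resonances*, which create no new wavelengths, and *scale-resonances*, which do. Kartashova, Nazarenko and Rudenko [3] enumerated both kinds and their clusters for wave vector components up to 1000. They described a cascade through mixed clusters, pointed out that it might end at a finite wavenumber, and left the existence of routes to small scales open. Lvov, Nazarenko and Pokorni [4] had found numerically that the exact-resonance cascade from the ring $6<|k|<9$ does end.

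The most extensive study is that of Zhang and Pan [5]. Their computations show that the cascade from an initial disc reaches the boundary of the domain $|k|\le2500$ once the radius of the disc exceeds a threshold between 60 and 110. They describe the question for the infinite lattice as "a very hard number theoretic problem" and leave it open. Transfer to high frequencies has recently been proved for two-dimensional flows with constant vorticity [6], which have a different dispersion law.

In this paper we settle the question for the infinite lattice. We write wave vectors as Gaussian integers $k=m+in\neq0$ and put $\omega=|k|^{1/2}$, so that the resonance conditions are

$$
k_1+k_2=k_3+k_4,\qquad \omega_1+\omega_2=\omega_3+\omega_4 . \tag{1}
$$

Our aim is to show that every sufficiently large disc starts a cascade that never ends. The proof needs no computer calculations.

## II. Construction of generations

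### A. Generations and $q$-classes

We call a solution of (1) in $\mathbb Q(i)$ an *interacting quartet* if its four vectors are distinct and non-zero and its interaction coefficient $T$ is not zero. Multiplication by a non-zero $\lambda\in\mathbb Q(i)$ is a rotation combined with a dilation. It preserves (1) and multiplies $T$ by $|\lambda|^3$, so it preserves interacting quartets.

For a set of modes $\Lambda$, the next *generation* $G(\Lambda)$ consists of $\Lambda$ and of every mode that forms an interacting quartet with three modes of $\Lambda$. We write $[\Lambda]=\bigcup_nG^n(\Lambda)$. The kinematic models of [4,5] ignore the value of $T$, so they generate at least these modes.

**Theorem 1.** *There are a finite non-empty set of modes $\Lambda$ and an integer $M$ such that*

$$
3^n\Lambda\subset G^{Mn}(\Lambda)\qquad\text{for all } n\ge0 .
$$

*In particular, every sufficiently large disc generates infinitely many modes.*

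The proof occupies Sections III–V. We use the $q$-class notation of [2,3]: the four vectors of a scale-resonance satisfy $|k_j|^2=q\gamma_j^4$ with a common $q$ and positive integer *weights* $\gamma_1+\gamma_2=\gamma_3+\gamma_4$. Common factors of the weights may be absorbed into $q$.

### B. The interaction coefficient

We use the standard expression for $T$ on the resonant manifold [7], reproduced in Part II of the supplement to [8]. Put

$$
(p_1,\dots,p_4)=(k_1,k_2,-k_3,-k_4),\qquad(\sigma_1,\dots,\sigma_4)=(\omega_1,\omega_2,-\omega_3,-\omega_4),
$$

$$
n_{jl}=\frac{p_j\cdot p_l-|p_j||p_l|}{\sigma_j\sigma_l},\qquad \Sigma_{jl}=\sigma_j+\sigma_l,\qquad K_{jl}=|p_j+p_l|,
$$

where the dot is the Euclidean scalar product. Then $T$ is a non-zero constant times $(\omega_1\omega_2\omega_3\omega_4)^{1/2}W$, with

$$
W=-12\,\omega_1\omega_2\omega_3\omega_4+\sum_{jl|rs}\Big[(n_{jl}+2\sigma_j\sigma_l)(n_{rs}+2\sigma_r\sigma_s)-2\Sigma_{jl}^2(n_{jl}+n_{rs})+\frac{4\Sigma_{jl}^2\,n_{jl}n_{rs}}{K_{jl}-\Sigma_{jl}^2}\Big]. \tag{2}
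$$

The sum runs over the three splittings $12|34$, $13|24$ and $14|23$. By the triangle inequality, the denominators do not vanish for four distinct non-zero vectors.

Collinear scale-resonances have $T=0$ [9], so non-vanishing has to be checked. For a scale-resonance there is a simple test. Divide all four vectors by $\sqrt q$, which is harmless since $W$ is homogeneous. The numbers $\sigma_j$, $n_{jl}$ and $K_{jl}^2$ are then rational, and

$$
W=r_0+r_2K_{12}+r_3K_{13}+r_4K_{14},\qquad r_l=\frac{4\Sigma_{1l}^2\,n_{1l}n_{rs}}{K_{1l}^2-\Sigma_{1l}^4}\quad(l=2,3,4), \tag{3}
$$

with rational $r_0,r_2,r_3,r_4$. Here $n_{jl}=0$ only if $p_j$ and $p_l$ have the same direction. Thus $W\ne0$ whenever some $K_{1l}$ with $r_l\neq0$ lies outside the field generated by the other two.

### C. Balanced quartets

Let $u$ be a real function on $\mathbb Q(i)\setminus\{0\}$ with $u(kk')=u(k)+u(k')$. We call such a function *additive*. It vanishes on the units $\pm1,\pm i$ and is determined by its values on the Gaussian primes, which may be chosen freely.

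We call a list of real numbers *balanced* if its maximum is attained at least twice. A quartet is balanced for $u$ if the list $u(k_1),\dots,u(k_4)$ is balanced. In an unbalanced quartet, three modes generate a fourth with a strictly larger value of $u$. The arithmetic part of the proof is the following statement.

**Proposition.** *There is a finite collection $\mathcal Q$ of interacting quartets such that, for every additive $u$ with $u(3)>0$, some quartet of $\mathcal Q$ is not balanced.*

Section III treats functions $u$ that depend only on $|k|$, and Section IV reduces the general case to that one.

## III. Scale-resonances

### A. Tridents

The tridents of [3,4] are

$$
k_1=A^2,\qquad k_2=-B^2,\qquad k_{3,4}=2stC\pm i(s^4-t^4),
$$

with $C=s^2+t^2$, $A=C+st$ and $B=C-st$. Their weights are $(A,B;C,C)$.

We need $(s,t)=(2,1),(3,1),(3,2)$. In (3), $K_{12}$ is rational, $r_3=r_4\neq0$, and

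$$
K_{13}^2=K_{14}^2=C^4+A^2B^2 .
$$

The three values are $1066$, $18281$ and $46250$. None is a square, so these tridents are interacting.

### B. Non-tridents

One non-trident that we need was found in [3]:

$$
(180+135i,\ 64i;\ 120+119i,\ 60+80i), \tag{4}
$$

with weights $(15,8;13,10)$. Here $K_{12}^2=72001$, $K_{13}^2=16\cdot241$ and $K_{14}^2=17425$. The prime 241 divides only the second of these numbers, and $r_3\ne0$. Hence (4) is interacting.

The others come from a series which, to our knowledge, is new. For coprime positive integers $s,t$, put

$$
P=s^2+4t^2,\qquad Q=s^2+13t^2,\qquad R=s^2+t^2,\qquad \kappa=2s+5it,
$$

$$
k_1=9P^2\kappa,\qquad k_2=P(s-2it)^2\bar\kappa,\qquad k_3=Q^2\kappa,\qquad k_4=9(s+it)^4\bar\kappa . \tag{5}
$$

For instance, $s=t=1$ gives $(450+1125i,\,-130+35i;\ 392+980i,\,-72+180i)$.

**Lemma 1.** *The vectors (5) form a resonance with $q=|\kappa|^2$ and weights $(3P,P;Q,3R)$. It is interacting if $P$ is not a square.*

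*Proof.* The weights can be read off from (5). They are distinct, and $4P=Q+3R$. Expansion gives

$$
9P^2-Q^2=(2s^2-t^2)\kappa\bar\kappa,\qquad 9(s+it)^4-P(s-2it)^2=(2s^2-t^2)\kappa^2 .
$$

Hence $k_1-k_3=k_4-k_2$, and (1) holds.

Next, $k_2\bar k_1$ and $k_4\bar k_3$ are positive multiples of the squares of $(s-2it)\bar\kappa$ and $(s+it)^2\bar\kappa$. These two numbers have the non-zero imaginary parts $-9st$ and $t(5t^2-s^2)$. So $n_{12}n_{34}\ne0$ and $r_2\neq0$.

The number $K_{13}=|9P^2-Q^2|$ is rational. From $k_1+k_2=4P(s-2it)(5s^2-25t^2+18ist)$ we get

$$
qK_{12}^2=16P^3N,\qquad N=25(s^2-5t^2)^2+324s^2t^2 .
$$

Let $\ell$ be a prime that divides $P$ to an odd power. Then $\ell\nmid 3t$, and modulo $\ell$

$$
q\equiv9t^2,\qquad R\equiv-3t^2,\qquad N\equiv729t^4,\qquad qK_{14}^2\equiv|k_4|^2=81R^4q .
$$

Thus $\ell$ occurs to an odd power in $K_{12}^2$ and does not occur in $K_{14}^2$. Therefore $K_{12}\notin\mathbb Q(K_{14})$, and $W\ne0$. ∎

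### C. Ten quartets

Table I lists three tridents $T_1,T_2,T_3$, the quartet (4), denoted $S_0$, and six members $S_1,\dots,S_6$ of the series (5). The latter have $P=5,8,13,40,52,68$, so all ten quartets are interacting.

Let $u$ be additive with $u(3)>0$, and write $u_p=u(p)$. The last column shows a list that is balanced exactly when $u(\gamma_1),\dots,u(\gamma_4)$ is. For $S_1,\dots,S_6$ we have dropped $u(P)$, which is smaller than $u(3P)$, and subtracted $u_3$ from the other three entries.

**Table I.** The scale-resonances used in the cascade.

| | $(s,t)$ | Weights | List |
|---|---|---|---|
| $T_1$ | (2,1) | (7, 3; 5, 5) | $u_7,\ u_3,\ u_5,\ u_5$ |
| $T_2$ | (3,1) | (13, 7; 10, 10) | $u_{13},\ u_7,\ u_2+u_5,\ u_2+u_5$ |
| $T_3$ | (3,2) | (19, 7; 13, 13) | $u_{19},\ u_7,\ u_{13},\ u_{13}$ |
| $S_0$ | | (15, 8; 13, 10) | $u_3+u_5,\ 3u_2,\ u_{13},\ u_2+u_5$ |
| $S_1$ | (1,1) | (15, 5; 14, 6) | $u_5,\ u_2,\ u_2+u_7-u_3$ |
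| $S_2$ | (2,1) | (24, 8; 17, 15) | $3u_2,\ u_5,\ u_{17}-u_3$ |
| $S_3$ | (3,1) | (39, 13; 22, 30) | $u_{13},\ u_2+u_5,\ u_2+u_{11}-u_3$ |
| $S_4$ | (2,3) | (120, 40; 121, 39) | $3u_2+u_5,\ u_{13},\ 2u_{11}-u_3$ |
| $S_5$ | (4,3) | (156, 52; 133, 75) | $2u_2+u_{13},\ 2u_5,\ u_7+u_{19}-u_3$ |
| $S_6$ | (8,1) | (204, 68; 77, 195) | $2u_2+u_{17},\ u_5+u_{13},\ u_7+u_{11}-u_3$ |

**Lemma 2.** *If $u_3>0$, the ten lists of Table I cannot all be balanced.*

*Proof.* Suppose that they are. In a balanced list no entry exceeds all the others, so $T_2$ and $T_3$ give

$$
u_{13}\le\max(u_7,\,u_2+u_5),\qquad u_{19}\le\max(u_7,\,u_{13}). \tag{6}
$$

*Case 1: $u_5\le u_2\le0$.* Then $T_1$ forces $u_7=u_3$, and $T_2$ forces $u_{13}=u_3$. Now $S_3$ gives $u_{11}=2u_3-u_2\ge2u_3$. The last entry of $S_4$ is at least $3u_3$ and exceeds the other two, a contradiction.

*Case 2: $u_5\le u_2$ and $u_2>0$.* Then $S_1$ gives $u_7\le u_3$, and (6) gives $u_{13}\le\max(u_3,2u_2)$. From $S_2$ we get $u_{17}=3u_2+u_3$. The first entry of $S_6$ is therefore $5u_2+u_3$. It exceeds the second, so it equals the third, and $u_{11}\ge5u_2+u_3$. The last entry of $S_4$ is at least $10u_2+u_3$ and again exceeds the other two.

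*Case 3: $u_5>u_2$.* Then $S_1$ forces $u_7=u_3+u_5-u_2>u_3$. Now $T_1$ gives $u_7\le u_5$, that is, $u_2\ge u_3>0$. By (6), $u_{13}\le u_2+u_5$. Hence $S_4$ and $S_3$ give

$$
2u_{11}=3u_2+u_3+u_5,\qquad u_{11}\le u_3+u_5,
$$

and the inequality is an equality unless $u_{13}=u_2+u_5$.

Suppose first that $u_{13}<u_2+u_5$. Then $u_3+u_5=3u_2$. The last entry of $S_0$ is at least as large as its two equal first entries and exceeds the third, so $u_2=u_3$. Consequently $u_5=u_7=2u_2$ and $u_{11}=3u_2$, and $S_2$ gives $u_{17}=4u_2$. The entries of $S_6$ are then $6u_2$, a number below $5u_2$, and $4u_2$. This list is not balanced.

It remains to consider $u_{13}=u_2+u_5$. The second entry of $S_6$ is $u_2+2u_5$, and the third is at most $2u_5$. So the first equals the second, and $u_{17}=2u_5-u_2$. If $u_5\ge3u_2$, then $S_2$ would give $2u_5-u_2-u_3\le u_5$ and hence $u_5\le2u_2$, which is impossible. Thus $u_5<3u_2$.

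By (6), $u_{19}\le u_2+u_5$. The second and third entries of $S_5$ are therefore at most $2u_5$, while the first is $3u_2+u_5>2u_5$. This is the final contradiction. ∎

## IV. Angle-resonances

Lemma 2 concerns only the lengths of the wave vectors. Their directions are handled by the angle-resonances

$$
\mathcal A(\xi,\eta)=(\xi+i,\ \eta-i;\ \xi-i,\ \eta+i),\qquad \xi,\eta\in\mathbb Q . \tag{7}
$$

Up to scaling, this is the elementary series given in [3].

**Lemma 3.** *For each $\eta\ne0$, the quartet $\mathcal A(\xi,\eta)$ is interacting for all sufficiently large $\xi$.*

*Proof.* Let $\xi>|\eta|$, $x=(1+\xi^2)^{1/4}$ and $y=(1+\eta^2)^{1/4}$. The splitting $13|24$ contributes $4/(x^2y^2)$ to (2). In the splittings $12|34$ (upper sign) and $14|23$ (lower sign),

$$
K=\xi\pm\eta,\qquad\Sigma=x\pm y,\qquad n_{jl}=n_{rs}=n_\pm=\frac{\xi\eta\mp(1+x^2y^2)}{xy}.
$$

For fixed $\eta$, $W$ is thus a rational function on the irreducible complex curve $x^4=1+\xi^2$. Either it vanishes identically or it has finitely many zeros.

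To exclude the first possibility, let $\xi\to\infty$ along a branch with $x^2\sim-\xi$. There $\Sigma^2=-\xi+O(\xi^{1/2})$, $K-\Sigma^2\sim2\xi$ and $n_\pm=O(\xi^{1/2})$. All terms of (2) are $O(\xi)$ except the two terms $-4\Sigma^2n_\pm$. Hence

$$
W=4\xi(n_++n_-)+O(\xi)=\frac{8\xi^2\eta}{xy}+O(\xi),
$$

which grows like $\xi^{3/2}$. ∎

Now fix a rational $\xi\ne0,\pm1$, and consider the set of non-zero rationals

$$
L(\xi)=\Big\{1,\ \xi,\ \frac1\xi,\ \frac\xi3,\ \frac3\xi,\ \frac{\xi^2-1}{2\xi},\ \frac{\xi^2-3}{4\xi}\Big\}.
$$

The number $(\xi+i)/(\xi-i)$ is not a root of unity, so the directions of the powers $(\xi+i)^n$ are dense in the circle. We can therefore choose $n\ge1$ such that $(\xi+i)^n$ is a rational multiple of $\xi^*+i$ with $\xi^*$ as large as we wish. By Lemma 3, we fix $\xi^*$ so that all the quartets $\mathcal A(\xi^*,\eta)$ with $\eta\in L(\xi)$ are interacting. This choice does not depend on $u$.

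**Lemma 4.** *Let $u$ be additive with $u(3)>0$. If all the quartets $\mathcal A(\xi^*,\eta)$, $\eta\in L(\xi)$, are balanced, then $u(\xi+i)=u(\xi-i)$.*

*Proof.* Put

$$
h(\eta)=\max\{u(\eta+i),u(\eta-i)\},\qquad\Delta(\eta)=u(\eta+i)-u(\eta-i),
$$

and suppose that $\Delta(\xi)\ne0$. Then $\Delta(\xi^*)=n\Delta(\xi)\ne0$. With $h_0=h(\xi^*)$, balance means that for every $\eta\in L(\xi)$

$$
h(\eta)\ge h_0,\qquad\text{with equality if }\Delta(\eta)\neq0 . \tag{8}
$$

Since $\eta^{-1}\pm i=\pm i(\eta\mp i)/\eta$, we have $\Delta(1/\eta)=-\Delta(\eta)$ and $h(1/\eta)=h(\eta)-u(\eta)$. So, for $\eta=\xi$ and for $\eta=\xi/3$, condition (8) shows that $\Delta(\eta)\neq0$ implies $u(\eta)=0$. It follows that $u(\xi)=0$. Then $u(\xi/3)=-u_3\ne0$, and hence $\Delta(\xi/3)=0$.

Next we use

$$
(\xi\pm i)^2=2\xi\Big(\frac{\xi^2-1}{2\xi}\pm i\Big),\qquad
(\xi\pm i)\Big(\frac\xi3\pm i\Big)=\frac{4\xi}3\Big(\frac{\xi^2-3}{4\xi}\pm i\Big).
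$$

The last two elements of $L(\xi)$ thus have $\Delta=2\Delta(\xi)$ and $\Delta=\Delta(\xi)$. By (8), both have $h=h_0$, as does $\xi$. Applying $u$ to the two identities gives

$$
h_0=u_2,\qquad h(\xi/3)=2u_2-u_3 .
$$

Now (8) with $\eta=\xi/3$ yields $u_2\ge u_3>0$. But $h(1)=u_2/2$, so (8) with $\eta=1$ yields $u_2\le0$, a contradiction. ∎

*Proof of the Proposition.* Let $\mathcal Q$ consist of the ten quartets of Table I and the following angle-resonances. For each vector $m+in$ of those ten with $mn\ne0$ and $m\ne\pm n$, put $\xi=m/n$ and include the quartets $\mathcal A(\xi^*,\eta)$, $\eta\in L(\xi)$. There are at most 290 quartets in all.

Suppose that $u(3)>0$ and that all of them are balanced. Then every vector $k$ of the ten scale-resonances satisfies $u(k)=u(\bar k)$. This follows from Lemma 4, or else from the fact that $k/\bar k$ is a unit. Hence

$$
u(k_j)=\tfrac12u(|k_j|^2)=\tfrac12u(q)+2u(\gamma_j).
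$$

All ten lists of Table I are therefore balanced, contrary to Lemma 2. ∎

## V. Mixed cascade

In terms of the exponents of the Gaussian primes, multiplying a quartet by a constant is a translation. The generation of modes then becomes a bootstrap percolation process on $\mathbb Z^r$. In the terminology of Bollobás, Smith and Uzzell [10], the Proposition says that this process is *supercritical*. They proved that supercritical processes in two dimensions grow indefinitely from a finite set; see [11] for the theory in higher dimensions. We need growth in a specified direction, and give a direct proof.

*Proof of Theorem 1.* Let $\pi_1,\dots,\pi_r$ be the Gaussian primes, up to units, that occur in 3 or in the numerator or denominator of a vector of $\mathcal Q$. For a number $k$ composed of these primes, let $v(k)\in\mathbb Z^r$ be its vector of exponents, and put $e=v(3)$. Let $X$ be the finite set of all $v(k_j/k_l)$, where $k_j$ and $k_l$ belong to the same quartet of $\mathcal Q$. Define the convex polytope

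$$
Z=\Big\{z_0+\sum_{x\in X}t_x\,x:\ 0\le t_x\le1\Big\},
$$

with $z_0\in\mathbb Z^r$ chosen so that all points of $Z$ have non-negative coordinates.

Among the numbers composed of $\pi_1,\dots,\pi_r$, with any unit factor, let

$$
\Lambda=\{k:\ v(k)\in Z\},\qquad \Lambda'=\{k:\ v(k)\in Z+[0,1]e\}.
$$

Both are finite non-empty sets of Gaussian integers, and $3\Lambda\subset\Lambda'$. We claim that $\Lambda'\subset[\Lambda]$.

For $k\in\Lambda'$, choose a representation

$$
v(k)=z_0+\tau e+\sum_xt_x\,x,\qquad \tau,t_x\in[0,1], \tag{9}
$$

in which $\tau$ is as small as possible and, subject to this, $\theta=\sum_xt_x$ is as large as possible. Order $\Lambda'$ by increasing $\tau$ and, for equal $\tau$, by decreasing $\theta$. We use induction along this order. If $\tau=0$, then $k\in\Lambda$.

Let $\tau>0$. The point $y=v(k)-\tau e$ lies in $Z$, but $y+\varepsilon e$ does not for small $\varepsilon>0$. Since $Z$ is a finite intersection of half-spaces, there is a linear functional $U$ with

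$$
U(y)=\max_ZU,\qquad U(e)>0 .
$$

The first property implies that in (9) we have $t_x=0$ whenever $U(x)<0$.

Extend $U\circ v$ to an additive function $u$ by giving it the value zero on all other primes. Then $u(3)>0$. By the Proposition, some quartet of $\mathcal Q$ has a vector $k_l$ such that $x_j=v(k_j/k_l)$ satisfies $U(x_j)<0$ for all three $j\ne l$.

Consider the three numbers $kk_j/k_l$. Each has a representation (9), obtained from that of $k$ by changing $t_{x_j}$ from 0 to 1. So each lies in $\Lambda'$ and has either a smaller $\tau$ than $k$, or the same $\tau$ and a larger $\theta$. By induction, all three belong to $[\Lambda]$. Together with $k$ they form a multiple of an interacting quartet. Hence $k\in[\Lambda]$, which proves the claim.

Since $\Lambda'$ is finite, $3\Lambda\subset G^M(\Lambda)$ for some $M$. Multiplying all the quartets involved by $3^n$ gives $3^{n+1}\Lambda\subset G^M(3^n\Lambda)$, and the theorem follows. ∎

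Three consequences describe the cascade further.

*Threshold.* The disc of radius 1 generates only modes with $\omega=1$, and $[\Lambda]$ increases with $\Lambda$. Hence there is a finite critical radius $\rho_c>1$ such that the disc $|k|\le\rho$ generates a finite set for $\rho<\rho_c$ and an infinite set for $\rho\ge\rho_c$.

*Speed.* By the first equation in (1), one generation can at most triple the largest wavenumber. For any finite initial set containing the set $\Lambda$ of Theorem 1, reaching wavenumber $N$ therefore takes a number of generations bounded above and below by positive multiples of $\log N$, as $N\to\infty$.

*Sparsity.* The fourth roots of distinct fourth-power-free positive integers are linearly independent over $\mathbb Q$ [12]. So a new mode belongs to the $q$-class of one of the three modes that generate it, and a finite set never leaves its finitely many classes. A class has at most $N^{1/2}$ weights with $|k|\le N$. By the divisor bound, each weight gives $O(N^\varepsilon)$ lattice points. Every finite set thus generates only $O(N^{1/2+\varepsilon})$ modes with $|k|\le N$, for any $\varepsilon>0$.

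## VI. Dynamics

Because all the quartets used have $T\ne0$, the cascade is present in the amplitude equations. Take the resonant Zakharov system of [3], truncate it to a finite set of modes $D$, and add damping $\nu_k\ge0$ and a force:

$$
\dot a_k=\mathcal N_k(a)-\nu_ka_k+f_k(t),\qquad
\mathcal N_k(a)=-i\sum T^{k,k_1}_{k_2,k_3}\,\bar a_{k_1}a_{k_2}a_{k_3}. \tag{10}
$$

The sum runs over all resonances within $D$, including the trivial ones. The nonlinearity conserves $\sum|a_k|^2$, so solutions exist for all time. The force acts only on the fixed set $\Lambda$ of Theorem 1.

**Theorem 2.** *Let $D\supset G^{Mn}(\Lambda)$. For any $t>0$, a piecewise constant force on $\Lambda$ can bring system (10) from rest at time 0 arbitrarily close, at time $t$, to any state supported on $G^{Mn}(\Lambda)$. If the force consists of independent complex white noises on the modes of $\Lambda$, then $\langle|a_k(t)|^2\rangle>0$ for every $k\in3^n\Lambda$.*

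*Proof.* We use the saturation method of Jurdjevic and Kupka [13]. Call a vector $b$ *admissible* if the translation $a\mapsto a+b$ can be approximated, uniformly on bounded sets, by the forced flow over arbitrarily short times. Sums of admissible vectors are admissible. Vectors supported on $\Lambda$ are admissible, as one sees by applying the force $b/\delta$ for a short time $\delta$.

Suppose that all vectors supported on $S\subset D$ are admissible, and let $b$ be one of them. Translate by $\lambda b$, follow the unforced flow for time $\lambda^{-3}$, and translate back. In the variable $a-\lambda b$ and the time $\lambda^3t$, the vector field is $\mathcal N(b)+O(1/\lambda)$. Letting $\lambda\to\infty$ shows that $\mathcal N(b)$ is admissible. Since $\mathcal N(cb)=|c|^2c\,\mathcal N(b)$, so is the whole complex span of the vectors $\mathcal N(b)$.

Let $k+k_1=k_2+k_3$ be an interacting quartet with $k_1,k_2,k_3\in S$ and $k\in D$. Take $b$ with components $c_1,c_2,c_3$ of modulus one at these three modes. The average of $c_1\bar c_2\bar c_3\,\mathcal N(b)$ over the three phases is $-2iT$ times the unit vector of the mode $k$. This average lies in the span, and $T\neq0$. Thus all vectors supported on $G(S)\cap D$ are admissible. Induction proves the first statement, since the system can remain at rest until shortly before time $t$.

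The solution depends continuously on $\int_0^tf$ in the uniform norm, and Wiener measure has full support. Under white-noise forcing, every neighbourhood of each of the above states therefore has positive probability. This gives the second statement. ∎

## VII. Summary and Discussion of Results

- Exact resonances of gravity waves in a square box support an unlimited kinematic cascade from a finite set of modes. This answers the question raised in [3] and posed for the infinite lattice in [5]. The transition from frozen turbulence to a cascade occurs at a finite radius of the initial disc.

- The cascade is of the mixed type proposed in [2,3]. It repeats itself under multiplication of the wave vectors by 3 and uses only finitely many shapes of quartets, each with non-zero interaction coefficient. Besides three tridents, the proof uses seven non-tridents, six of them from the series (5). It does not decide whether scale-resonances alone would suffice.

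- The largest wavenumber grows exponentially with the number of generations, but only $O(N^{1/2+\varepsilon})$ of the roughly $\pi N^2$ modes below wavenumber $N$ are ever reached. Even the unlimited cascade is therefore very different from the continuous one of wave turbulence theory.

- The set $\Lambda$ constructed here is very large, and we have not estimated its size. The proof does not show that $\rho_c$ lies in the interval from 60 to 110 found in [5] for a bounded domain. Theorem 2 shows that the generated modes are excited in the truncated resonant system, but it gives no lower bound on the energy flux and makes no statement about the full water wave equations.

## References

[1] R. Carles and E. Faou, Discrete Contin. Dyn. Syst. **32**, 2063 (2012).

[2] E. Kartashova, Phys. Rev. Lett. **98**, 214502 (2007).

[3] E. Kartashova, S. Nazarenko and O. Rudenko, Phys. Rev. E **78**, 016304 (2008); arXiv:0803.3308.

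[4] Y. V. Lvov, S. Nazarenko and B. Pokorni, Physica D **218**, 24 (2006).

[5] Z. Zhang and Y. Pan, *Do surface gravity waves have a frozen turbulence state?*, arXiv:2205.15459.

[6] B. Langella, A. Maspero, F. Murgante and S. Terracina, *Transfer of energy for pure-gravity water waves with constant vorticity*, arXiv:2604.08343.

[7] A. Pushkarev, D. Resio and V. Zakharov, Physica D **184**, 29 (2003).

[8] A. O. Korotkevich, S. V. Nazarenko, Y. Pan and J. Shatah, *Nonlocal gravity wave turbulence in presence of condensate*, arXiv:2305.01930.

[9] A. I. Dyachenko and V. E. Zakharov, Phys. Lett. A **190**, 144 (1994).

[10] B. Bollobás, P. Smith and A. Uzzell, Combin. Probab. Comput. **24**, 687 (2015).

[11] P. Balister, B. Bollobás, R. Morris and P. Smith, *Universality for monotone cellular automata*, arXiv:2203.13806.

[12] A. S. Besicovitch, J. London Math. Soc. **15**, 3 (1940).

[13] V. Jurdjevic and I. Kupka, Math. Ann. **272**, 361 (1985).
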